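# The Feigenbaum route to chaos in the generalized logistic map: a proof and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the claim of R. Rak and E. Rak that the equation
$$x_{n+1}=rx_n^p(1-x_n^q),\qquad x\in[0,1],\quad p,q>0,$$
follows the Feigenbaum model, we prove this claim for all real exponents with $p\ge1$, and for all real exponents with $q\ge1$ and $p(2p+q)\ge1$. The period doublings occur in order and are never reversed, chaos is present exactly beyond their accumulation point, and the ratios of successive intervals converge to $\delta=4.669\ldots$. The same holds for every family $r\varphi(x)$ with $\varphi$ analytic, $\varphi''<0$ and negative Schwarzian derivative. For arbitrary exponents the claim is false, and the constant $1$ in the condition $p(2p+q)\ge1$ cannot be lowered.

## 1. Introduction

Feigenbaum [2] and Coullet and Tresser [3] observed that period doublings accumulate at the same rate in many different families of maps. Renormalization theory explains this for families that cross a certain stable manifold transversally. For a family given by a formula, that hypothesis still has to be verified. We verify it for the generalized logistic map of [1], using the following notions and known results.

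**Definition 1.** The *multiplier* of a cycle of period $k$ through $x$ is $(f^k)'(x)$. The cycle is *attracting* if the multiplier has modulus less than 1. A continuous map of a compact interval is *chaotic* if it has a cycle whose period is not a power of 2.

**Theorem 1** [11]. A map is chaotic if and only if its topological entropy is positive. Chaotic maps form an open set in the uniform topology. If an iterate maps each of two intervals with disjoint interiors over their union, then the map is chaotic.

**Definition 2.** The *Schwarzian derivative* is $Sh=h'''/h'-\frac32(h''/h')^2$.

**Theorem 2** [12]. We have $S(g\circ h)=(Sg\circ h)h'^2+Sh$. If $h'\ne0$ and $Sh<0$ on an interval, then $|h'|^{-1/2}$ is strictly convex there.

**Definition 3.** For an even unimodal map $g$ of $[-1,1]$ with $g(0)=1$, the *doubling operator* is $Rg(w)=g(g(\lambda w))/\lambda$, where $\lambda=g(1)$.

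**Theorem 3** [4–10]. There are a fixed point $g_*$ of $R$, a complex neighbourhood $\Omega$ of $[-1,1]$ and an integer $N\ge1$ with the following properties. Let $\mathcal B$ be the affine Banach space of even, real-symmetric functions with $g(0)=1$ that are holomorphic on $\Omega$ and continuous on $\overline\Omega$.

1. $R^N$ is analytic near $g_*$ in $\mathcal B$, and $g_*$ is hyperbolic. Its unstable manifold is a regular analytic curve $W(\tau)$ with $W(0)=g_*$ and $RW(\tau)=W(\delta\tau)$, where $\delta=4.669\ldots$
2. Let $g$ be even, holomorphic near $[-1,1]$ and infinitely renormalizable by doubling, with a nondegenerate critical point. Then the composition $R^ng$ is defined on $\overline\Omega$ for large $n$, and it tends to $g_*$ in $\mathcal B$.
3. There are arbitrarily small $\tau_1\ne0$ such that, for some $k$, the map $W(\tau_1)$ is conjugate on its dynamical interval to the logistic map at the doubling of its $2^k$-cycle. The multiplier of the corresponding cycle of $W(\tau)$ crosses $-1$ transversally at $\tau_1$.

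Items 1 and 3 come from Lyubich's Hyperbolicity Theorem [8], with the Banach space of [9, Theorem 2.4]. Item 2 combines the complex bounds for analytic maps [10] with the convergence theorems of [6, 7].

### *The conventional logistic map*

For $p=q=1$ the cascade is completely understood. The bifurcations are monotone in $r$ (see [13]), and Lyubich [8] proved transversality at the accumulation point and hence the scaling law.

Transversality also holds for generic families [9], but this decides no particular family. A negative Schwarzian derivative alone does not even prevent reversed bifurcations [14]. Levin, Shen and van Strien [15] proved monotonicity, and transversality at critically finite parameters, for families with suitable holomorphic covering extensions. Smania [16] recently proved monotonicity and density of hyperbolicity for $|x|^\ell+c$ by real methods. Those theorems do not give the scaling law for the generalized logistic map, and we know of no earlier proof of it for noninteger exponents. In [1] the cascade is analysed only for $p=1$, $q=2$, where an approximate recursion gives the value $4.61$.

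Several ideas below have earlier sources. An invariant cone of perturbations was used at the fixed point $g_*$ by Eckmann and Epstein [17]. Differentiating a sum of inverse derivatives in the space variable, and obtaining convexity by comparison with a periodic orbit, are ideas of Smania [16]. The passage from transversality to scaling follows Collet, Eckmann and Lanford [18]. Our contribution is a set of four inequalities that doubling preserves for general maps, the resulting transversality at the accumulation point, and estimates that establish these inequalities for real $p$ and $q$.

## 2. Generalized logistic map

We consider $f_r=r\varphi$ on $[0,1]$ in two cases:

- **(P)** $\varphi(x)=x^p(1-x^q)$, where either $p\ge1$ and $q>0$, or $q\ge1$ and $p(2p+q)\ge1$ with $p>0$.
- **(Q)** $\varphi$ is continuous, vanishes at 0 and 1, and is analytic on $(0,1)$, with $\varphi''<0$ there and $S\varphi<0$ off the critical point.

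Case (P) includes all positive pairs with $pq\ge1$. In general these maps are neither concave nor of negative Schwarzian derivative. Case (Q) includes $\varphi(x)=\sin\pi x$.

Let $c$ be the critical point, $r_{\max}=1/\varphi(c)$ and $r_0=c\,r_{\max}$. For $r\le r_0$ the image of $f_r$ lies in $[0,c]$, so every cycle is a fixed point. For $r=r_{\max}$ the map is chaotic.

**Theorem 4.** In cases (P) and (Q) there are parameters $r_0<r_1<r_2<\cdots$, with limit $r_\infty<r_{\max}$, such that:

**a)** For $r_n<r<r_{n+1}$ there is an attracting cycle of period $2^n$. It attracts all but countably many points of $[f_r^2(c),f_r(c)]$.

**b)** At $r_{n+1}$ the multiplier of this cycle passes through $-1$ with negative derivative in $r$.

**c)** For $0<r\le r_{\max}$, the map $f_r$ is chaotic if and only if $r>r_\infty$.

**d)** There is $C>0$ with $r_\infty-r_n\sim C\delta^{-n}$. In particular
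$$\lim_{n\to\infty}\frac{r_n-r_{n-1}}{r_{n+1}-r_n}=\delta .$$

The proof occupies parts A–E. Part F shows that a restriction on the exponents is necessary.

### A) Successive iterations near the critical value

Let $r_0<r<r_{\max}$ and put
$$\varepsilon=\log\frac{r_{\max}}r,\qquad t=-\log x,\qquad G(t)=\log\frac{\varphi(c)}{\varphi(e^{-t})}.$$
Then $f_r$ becomes $t\mapsto\varepsilon+G(t)$. In the coordinate $z=t-\varepsilon\ge0$ it becomes
$$T(z)=G(z+\varepsilon).$$
We also use the coordinates $\zeta=1-e^{-\kappa z}$ with $\kappa>0$. For $\kappa=1$ this coordinate is affine in $x$. The changes between $z$ and $\zeta$ are increasing and independent of $r$.

Let $H$ be the map in any one of these coordinates. Its critical value is 0. Put
$$H_n=H^{2^n},\qquad M_n=H_n(0),\qquad J_n=[0,M_n].$$

We define *levels* inductively, starting from level 0. At level $n$ there is a nondegenerate critical point $c_n>0$ of $H_n$ such that $H_n(c_n)=0$, $H_n'<0$ on $[0,c_n)$, and $H_n'>0$ on $(c_n,M_n]$. Let $a_n$ be the fixed point of $H_n$ in $(0,c_n)$, and let $\mu_n=H_n'(a_n)$. There are three possibilities.

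- **(I)** $M_n\le c_n$. Then $H_n$ is a decreasing self-map of $J_n$. We stop and say that $r$ has *depth* $n$.
- **(II)** $c_n<M_n$ and $M_{n+1}<a_n$. Then $J_n$ is invariant under $H_n$. Level $n+1$ exists, and $c_{n+1}$ is the $H_n$-preimage of $c_n$ in $(0,a_n)$.
- **(III)** $c_n<M_n$ and $M_{n+1}\ge a_n$. We stop.

If (II) holds at every level, the depth is infinite. The set of parameters at which level $n$ exists is open, and $c_n$, $a_n$, $\mu_n$ are analytic on it.

**Lemma 1.** The map $f_r$ is chaotic if and only if (III) occurs.

*Proof.* In case (III), the preimage of $c_n$ cuts $[0,a_n]$ into two intervals, and $H_{n+1}$ maps each of them over $[0,a_n]$. Theorem 1 applies.

Suppose that (III) never occurs. Every cycle of $H$ of period greater than 1 meets $[0,c_0]$, and so lies in $J_0$. In case (II), $H_n$ interchanges the two sides of $a_n$ in $J_n$. Moreover $H_{n+1}$ is increasing on $[c_{n+1},a_n]$ and maps $[0,c_{n+1}]$ onto $J_{n+1}$. Hence a cycle of $H_n$ in $J_n$ of period greater than 2 has even period and gives a cycle of $H_{n+1}$ in $J_{n+1}$ of half that period. In case (I) only periods 1 and 2 occur. So all periods are powers of 2. ∎

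A dot will denote $\partial/\partial\varepsilon$. Note that $\varepsilon$ decreases as $r$ increases. We have $\dot H=H'u_0$, where $u_0=1$ in the coordinate $z$ and $u_0=\kappa(1-\zeta)$ in the coordinate $\zeta$. By the chain rule,
$$\dot H_n=H_n'u_n,\qquad u_{n+1}=u_n+\frac{u_n\circ H_n}{H_n'} .\tag{1}$$
The function $u_n$ is analytic on $J_n$.

### B) The properties preserved by period doubling

The four inequalities that we propagate are
$$(\mathrm S_n)\quad SH_n<0\ \text{ on }J_n\setminus\{c_n\},\qquad\qquad(\mathrm C_n)\quad H_n''>0,\ \ u_n>0,\ \ u_n'\le0\ \text{ on }J_n .$$
In the proofs of this part we write $h=H_n$ and $u=u_n$.

**Lemma 2.** Suppose that $SH_n<0$ on $J_n\cap[0,c_n)$.

1. If $c_n\le M_n$, then $\mu_n<-1$. In case (II), every $H_n$-orbit in $J_n$ lands on $a_n$ or enters $J_{n+1}$.
2. In case (I) with $\mu_n\ge-1$, all $H_n$-orbits in $J_n$ tend to $a_n$. In case (I) with $\mu_n<-1$, all of them except $a_n$ tend to a single attracting 2-cycle of $H_n$.

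*Proof.* 1. Let $c'\in[0,a_n)$ be the preimage of $c_n$. The iterate $h^2$ is increasing on $(c',c_n)$ and has negative Schwarzian derivative there. Since $h^2(c')=0$ and $h^2(c_n)=M_n$, the mean value theorem gives points $b_1<a_n<b_2$ at which $(h^2)'\ge1$. By Theorem 2, $(h^2)'>1$ on $(b_1,b_2)$. Hence $\mu_n<-1$.

If $h^2$ had a fixed point $b\in(c',a_n)$, we could choose $b_1<b$. Then $(h^2)'>1$ between two fixed points, which is impossible. So in case (II), $h^2$ moves every point of $(c',a_n)$ to the left until it enters $[0,c']$, and this interval is mapped onto $J_{n+1}$.

2. Every orbit of a decreasing map tends to its fixed point or to a 2-cycle. By Theorem 2, $(h^2)'$ takes the value 1 at most twice, so there is at most one 2-cycle. If there is one, then $(h^2)'=1$ somewhere between $a_n$ and each point of the cycle. Theorem 2 then shows that $\mu_n^2>1$ and that the cycle is attracting. Conversely, if $\mu_n<-1$, no other orbit can tend to $a_n$, because $h$ is injective on $J_n$. ∎

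**Lemma 3.** Suppose $(\mathrm C_n)$. Then
$$\dot\mu_n>|\mu_n|\,|u_n'(a_n)|.\tag{2}$$
If also $\mu_n<-1$, then
$$u_{n+1}>0,\qquad u_{n+1}'<u_n'+u_n'\circ H_n\qquad\text{on }[0,a_n].\tag{3}$$
If in addition $M_n=c_n$, then $\dot M_n-\dot c_n<0$.

*Proof.* From $\dot h=h'u$ we get $\dot a_n=\mu_nu(a_n)/(1-\mu_n)$. Therefore
$$\dot\mu_n=\frac{h''(a_n)\,u(a_n)}{1-\mu_n}+\mu_nu'(a_n),$$
which gives (2).

Let $\mu_n<-1$. On $[0,a_n]$ convexity gives $h'\le\mu_n<-1$. Also $u\circ h\le u$ there, because $h$ moves these points to the right. So (1) gives $u_{n+1}>0$. Differentiating (1), we get
$$u_{n+1}'=u'+u'\circ h-\frac{(u\circ h)\,h''}{h'^2},$$
which completes (3).

Finally, differentiating $h'(c_n)=0$ gives $\dot c_n=-u(c_n)$. When $M_n=c_n$, it follows that
$$\dot M_n-\dot c_n=h'(0)u(0)+u(M_n)=h'(0)\,u_{n+1}(0)<0 .\qquad∎$$

**Lemma 4.** In case (II), $(\mathrm S_n)$ and $(\mathrm C_n)$ imply $(\mathrm S_{n+1})$ and $(\mathrm C_{n+1})$.

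*Proof.* By Theorem 2 and Lemmas 2 and 3, only the convexity of $h^2$ remains. We prove it on $[0,a_n]$, which contains $J_{n+1}$. The expression
$$(h^2)''=(h''\circ h)\,h'^2+(h'\circ h)\,h''$$
is positive on $[0,c_{n+1}]$, because $h'\circ h\ge0$ there. At $a_n$ it equals $h''(a_n)\mu_n(\mu_n+1)>0$.

Thus the function $((h^2)')^{-1/2}$, which is convex on $(c_{n+1},a_n]$, has negative derivative at the right endpoint. Its derivative is therefore negative on the whole interval, which means that $(h^2)''>0$. ∎

### C) The start of the induction for $x_{n+1}=rx_n^p(1-x_n^q)$

**Lemma 5.** Let $r>r_0$, and suppose that $f_r$ is not chaotic.

1. In case (Q), and in case (P) with $p\ge1$, conditions $(\mathrm S_0)$ and $(\mathrm C_0)$ hold for $\kappa=1$.
2. In case (P) with $p<1$, the hypothesis of Lemma 2 holds at level 0 for $\kappa=1$, and $(\mathrm C_0)$ holds in the coordinate $z$. If level 1 exists, then $(\mathrm S_1)$ and $(\mathrm C_1)$ hold for $\kappa=1/p$.

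*Proof.* Case (Q) is immediate. In case (P) put
$$m=p+q,\quad \sigma=p+m,\quad \rho=pm,\quad K=\sigma^2+2\rho,\quad D(P)=(p-P)(m-P).$$
Here $\sigma>1$, and
$$G(t)=pt-\log(1-e^{-qt})-\log r_{\max}.\tag{4}$$
The slope $P=G'(t)=p-q/(e^{qt}-1)$ increases from $-\infty$ to $p$, and $G''=D(P)$. Consequently $-2SG=E(P)$, where
$$E(P)=\frac{D(P)\,(3\rho-\sigma P-P^2)}{P^2}=K-P^2-\frac{4\rho\sigma}P+\frac{3\rho^2}{P^2}.\tag{5}$$
At the point with slope $-s<0$ we have
$$t=\int_s^\infty\frac{dw}{D(-w)}=\frac1q\log\frac{m+s}{p+s},\qquad G=I(s):=\int_0^s\frac{w\,dw}{D(-w)}.\tag{6}$$
Let $F$ be a map given in the coordinate $z$. In the coordinate $\zeta$, the conditions of positive second derivative and of negative Schwarzian derivative read, respectively,
$$F''+\kappa F'(1-F')>0,\qquad -2SF+\kappa^2(F'^2-1)>0.\tag{7}$$
For $F=T$ and $\kappa=1$, with $V=\rho/P$, they become
$$\rho-(\sigma-1)P>0,\qquad 3V^2-4\sigma V+K-1>0.\tag{8}$$
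Both hold for $P<0$. Together with $G''>0$, this proves the statements about level 0 in item 2.

**1) Let $p\ge1$.** Then $\sigma>2$ and $\rho\ge\sigma-1$. So the second expression in (8) is at least $(V-\sigma+1)(3V-\sigma-3)$. Both inequalities therefore hold to the left of the point $t^+$ with slope $\rho/(\sigma-\frac13)$.

Positive slopes occur on $J_0$ only in case (II). In that case $G(M_0+\varepsilon)=M_1<a_0$ in the coordinate $z$. Let $t^-$ be the point with slope $-\frac32$. It suffices to prove
$$a_0\le t^-<G(t^+),\tag{9}$$
since then $M_0+\varepsilon<t^+$.

The function $(1+w)^2/D(-w)$ is increasing, and
$$\int_0^{3/2}\frac{w\,dw}{(1+w)^2}=\log\frac52-\frac35<\frac25=\int_{3/2}^\infty\frac{dw}{(1+w)^2}.$$
So (6) gives $G(t^-)<t^-$. If $a_0>t^-$, then $a_0=G(a_0+\varepsilon)<G(t^-)<t^-$, a contradiction. This proves the first half of (9).

For the second half put $\ell=m-\frac13$. From (4) and (6),
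$$\Psi(q):=q\,\bigl(G(t^+)-t^-\bigr)=p\log\frac{\ell}{p-\frac13}-q\log\Bigl(1+\frac p\ell\Bigr)-\log\frac{m+\frac32}{p+\frac32}.$$
For fixed $p$ the right side vanishes at $q=0$. Using $w-\log(1+w)\ge\frac{w^2}{2(1+w)}$, we find
$$\Psi'(q)=\frac p\ell-\log\Bigl(1+\frac p\ell\Bigr)+\frac{pq}{\ell(\ell+p)}-\frac1{m+\frac32}\ \ge\ \frac{p(m-\frac p2)}{\ell(\ell+p)}-\frac1{m+\frac32}.$$
For fixed $m$, the difference $p(m-\frac p2)(m+\frac32)-\ell(\ell+p)$ is concave in $p\in[1,m]$. Its values at the endpoints are
$$\frac23m-\frac{19}{36}>0,\qquad m\Bigl(\frac{m^2}2-\frac{5m}4+1\Bigr)-\frac19\ge\frac7{32}-\frac19>0 .$$
Hence $\Psi'>0$, and (9) follows.

**2) Let $p<1$ and $\kappa=1/p$.** Now $q\ge1$ and $\sigma\ge\kappa>1$. Suppose that level 1 exists. For $z\in J_1$ put
$$F=T^2,\qquad \alpha=-T'(z),\qquad P=T'(T(z)).$$
Lemma 2 and the convexity of $T$ give $\alpha>1$ and $P>-\alpha$. By Lemma 3, $u_1$ is positive and decreasing in the coordinate $z$. Passing to $\zeta$ multiplies it by $\kappa e^{-\kappa z}$, which preserves both properties. It remains to check (7).

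*The Schwarzian derivative.* Since $-2SF=\alpha^2E(P)+E(-\alpha)$ and $E(-\alpha)>K-\alpha^2$, we have
$$-2SF+\kappa^2(F'^2-1)>\alpha^2\bigl(E(P)-1+\kappa^2P^2\bigr)+K-\kappa^2 .$$
Here $K>\kappa^2$. For $P<0$ the bracket is positive by (5). For $0<P<p$ it is nonnegative, because the product form in (5) gives
$$E(P)\ge\frac{2q^2(p-P)}p\ge\frac{2(p-P)}p\ge1-\kappa^2P^2 .$$

*Convexity for $P\ge0$.* The first expression in (7) equals
$$\mathcal C=\alpha^2D(P)+P\bigl[\alpha^2(1-\kappa P)+(\sigma-\kappa)\alpha+\rho\bigr].$$
It is positive for $0\le P<p$. So $H_1$ is convex on $[0,c_1]$ in the coordinate $\zeta$.

*Convexity for $P=-\beta<0$.* Put $B=p\sigma+p\rho/\beta$, so that $B>1$. Since $\beta<\alpha$,
$$\frac{p\,\mathcal C}{\alpha^2\beta}=B+p(\beta-1)-\beta-\frac{p\sigma+p\rho/\alpha-1}{\alpha}>(B-1)\Bigl(1-\frac1\alpha\Bigr)-(1-p)(\beta-1).\tag{10}$$
This is positive if $\beta\le1$. From now on let $\beta>1$.

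A negative $P$ requires $c_1<M_1$, so level 1 is in case (II). We first show that, in the coordinate $\zeta$,
$$M_2\le M_1/3.\tag{11}$$
Let $w\in[c_2,a_1)$ and $w'=H_1(w)\in(w,c_1]$. The convexity of $H_1$ on $[0,c_1]$ gives
$$w\,\bigl(M_1-H_2(w)\bigr)\le w'(M_1-w')\le M_1^2/4 .$$
Taking $w=c_2$ gives $c_2\le M_1/4$, which proves (11) if $M_2\le c_2$. Otherwise level 2 is in case (II), so $H_2(M_2)<a_2<c_2\le M_1/4$. Taking $w=M_2$ then proves (11).

The $\zeta$-value of $F(z)$ is at most $M_2$, and that of $T(z)$ exceeds $M_1$. Also $M_1<1$, and $z/\zeta$ increases with $z$. Since $F(z)=I(\beta)$ and $T(z)=I(\alpha)$, inequality (11) yields
$$\kappa I(\beta)<\log\frac32<\frac{16}{39},\qquad I(\beta)\le\frac13I(\alpha).$$
The function $I(s)/s^2$ is decreasing, so $\alpha\ge\sqrt3\,\beta>\frac32\beta$.

By the Cauchy–Schwarz inequality, $\frac49\beta^3\le I(\beta)\int_0^\beta D(-w)\,dw$. Dividing by $\beta^2$ and using $\rho/\beta<\sigma$, we get
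$$\frac49\beta\le\frac{16}{39}\Bigl(\frac{p\beta}3+\frac{p\sigma}2+\frac{p\rho}\beta\Bigr)\le\frac{16}{39}\Bigl(\frac{p\beta}3+\frac34B\Bigr).$$
Hence $B\ge\frac{13-4p}9\beta$, and so $B-1\ge(1-p)(\frac{13}9\beta-1)$. The right side of (10) is therefore at least
$$(1-p)\Bigl[\Bigl(\frac{13}9\beta-1\Bigr)\Bigl(1-\frac2{3\beta}\Bigr)-(\beta-1)\Bigr]=(1-p)\Bigl[\frac{4\beta}9+\frac2{3\beta}-\frac{26}{27}\Bigr].$$
This is positive, because $\frac{4\beta}9+\frac2{3\beta}\ge2\sqrt{8/27}>1$. ∎

The conclusions of Lemma 2, the value of $\dot\mu_n$, and the sign of $\dot M_n-\dot c_n$ at $M_n=c_n$ do not depend on the coordinate. Lemmas 2–5 therefore give the following.

*Conclusion 1.* At every non-chaotic $r>r_0$ and at every level that exists, the conclusions of Lemma 2 hold and $\dot\mu_n>0$. Whenever $M_n=c_n$, we also have $\dot M_n-\dot c_n<0$.

*Conclusion 2.* At a parameter of infinite depth there is $C_0>0$ with $\dot\mu_n\ge C_02^n$ for all $n\ge1$. Indeed, $u_1'<0$ on $J_1$, and by (3) the number $\min_{J_n}|u_n'|$ at least doubles at each step. The bound then follows from (2), since $|\mu_n|>1$.

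### D) The periodic region

Let $Z_n\subset(r_0,r_{\max}]$ be the set of parameters of depth at most $n$. Its complement consists of the chaotic parameters and of those at which level $n+1$ exists. Both sets are open, so $Z_n$ is relatively closed. Parameters just above $r_0$ have depth 0, because $M_0=O(c_0^2)$ there.

Let $r$ have depth $k$. If $M_k<c_k$, all nearby parameters have depth $k$. If $M_k=c_k$, then $M_k-c_k$ increases through zero as $r$ increases, by Conclusion 1. So slightly smaller parameters have depth $k$. Slightly larger ones have depth $k+1$, because $M_{k+1}=O((M_k-c_k)^2)$, while $c_{k+1}$ is comparable to $M_k-c_k$.

Thus the closed set $Z_n$ contains a left neighbourhood of each of its points. It follows that $Z_n=(r_0,s_{n+1}]$ for some $s_{n+1}<r_{\max}$. At $s_{n+1}$ the depth is $n$ and $M_n=c_n$. Put $s_0=r_0$. The sequence $s_n$ is strictly increasing, and the parameters of depth $n$ form the interval $(s_n,s_{n+1}]$.

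On this interval $d\mu_n/dr<0$. As $r\downarrow s_n$, both $a_n$ and $c_n$ tend to 0, so $\mu_n\to0$. At $s_{n+1}$ we have $\mu_n<-1$ by Lemma 2. Hence there is exactly one $r_{n+1}\in(s_n,s_{n+1})$ with $\mu_n=-1$.

By Lemma 2, at depth $n$ every orbit in $J_0$ reaches $J_n$, apart from countably many preimages of repelling cycles. For $s_n<r<r_{n+1}$ it then tends to the attracting $2^n$-cycle through $a_n$. For $r_{n+1}<r\le s_{n+1}$ it tends to an attracting $2^{n+1}$-cycle, unless it lands on $a_n$. This proves **a)** and **b)**.

By Theorem 1 the limit $r_\infty$ is not chaotic. So $r_\infty<r_{\max}$, and $r_\infty$ has infinite depth.

### E) The Feigenbaum constant and the chaotic region

Let $r_*$ be any parameter of infinite depth. Write $H_n$ as the square of an analytic function $\psi_n$ with $\psi_n'<0$ on $J_n$, and put
$$g_{n,r}(w)=\psi_n(M_nw^2)/\sqrt{M_n}.$$
The map $w\mapsto M_nw^2$ semiconjugates $g_{n,r}$ to $H_n$. From $\psi_{n+1}=-\psi_n\circ H_n$ we get $g_{n+1,r}=Rg_{n,r}$.

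For $g$ near $g_*$, we define levels and multipliers $\mu_k(g)$ by applying part A to the map $\zeta\mapsto g(\sqrt\zeta)^2$. Each $\mu_k$ is a smooth function of $g$ where it is defined, and $\mu_k(g_{n,r})=\mu_{n+k}(r)$.

By Theorem 3, for a large $n_0$ the curve $\Gamma(r)=g_{n_0,r}$ is analytic in $\mathcal B$ near $r_*$, and $\Gamma(r_*)$ lies on the local stable manifold of $g_*$.

*Transversality.* If $\Gamma'(r_*)$ were tangent to that manifold, its images under the derivatives of $R^{Ni}$ would tend to zero as $i\to\infty$. Then $\dot\mu_{n_0+Ni}(r_*)\to0$, contrary to Conclusion 2. So $\Gamma$ crosses the stable manifold transversally.

*Scaling.* Put $\Lambda=\delta^N$. Choose smooth coordinates $(\xi,\eta)$ near $g_*$ in which the stable manifold is $\eta=0$ and $W(\tau)=(0,\tau)$. In a small chart, with an adapted norm,
$$R^N(\xi,\eta)=\bigl(\xi',\ \Lambda\eta\,(1+A(\xi,\eta))\bigr),\qquad\|\xi'\|\le\theta\|\xi\|,\qquad|A|\le C_1\|\xi\|\le\tfrac12 ,$$
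where $\theta<1$ and $A$ is continuous. We take the chart so small that the first $N$ levels of every map in it are in case (II).

Start from $(\xi_0,\eta_0)=\Gamma(r_*+\Lambda^{-i}\tau)$. After $i$ steps,
$$\eta_i=\Lambda^i\eta_0\prod_{j<i}\bigl(1+A(\xi_j,\eta_j)\bigr),\qquad A(\xi_j,\eta_j)=O(\theta^j).$$
So the orbit stays in the chart if $|\tau|$ is small, independently of $i$. As $i\to\infty$, each factor tends to its value on the orbit of $\Gamma(r_*)$. By transversality, $\Lambda^i\eta_0$ tends to a nonzero multiple of $\tau$. Also $\xi_i\to0$. Hence there is $b\ne0$ such that
$$g_{n,\;r_*+b\delta^{-n}\tau}\longrightarrow W(\tau)\qquad(n=n_0+Ni\to\infty),\tag{12}$$
uniformly for small $|\tau|$.

Take a small $\tau_1$ and the corresponding $k$ from Theorem 3. By part D, applied to the logistic map, $W(\tau_1)$ has depth $k$ with $M_k<c_k$. For $0\le j<N$, the map $W(\delta^{-j}\tau_1)$ therefore has depth $k+j$, as do all nearby maps, and $\mu_{k+j}(W(\tau))+1$ changes sign at $\delta^{-j}\tau_1$.

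By (12) there is a parameter $r_*+b\,\delta^{-n-j}(\tau_1+o(1))$ of depth $n+k+j$ at which $\mu_{n+k+j}=-1$. By part D this parameter is $r_{n+k+j+1}$. As $j$ runs through all residues modulo $N$, we obtain
$$r_l-r_*\sim b\,\tau_1\,\delta^{k+1-l}\qquad(l\to\infty).$$
In particular $r_*=r_\infty$, and **d)** follows.

Thus $r_\infty$ is the only parameter of infinite depth, and all parameters of finite depth lie below it. Lemma 1 now gives **c)**, and Theorem 4 is proved. ∎

### F) Failure of the Feigenbaum model for small $p$

**Theorem 5.** Let $\varphi(x)=x^p(1-x^q)$ and $\gamma=pq$. Suppose that
$$\gamma\log\Bigl(1+\frac1\gamma\Bigr)-\log(1+\gamma)\ \ge\ p(1+p)\Bigl(1+\log\frac{p+q}p\Bigr).\tag{13}$$
Then for every $r\le r_{\max}$, every 2-cycle of $f_r$ has multiplier greater than $-1$. So the second period doubling never takes place.

*Proof.* Put $\omega=\log r_{\max}$. Then
$$q\omega=p\log\frac{p+q}p+q\log\Bigl(1+\frac pq\Bigr)\le p\Bigl(1+\log\frac{p+q}p\Bigr).$$
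Suppose that $t<t'$ is a 2-cycle of $t\mapsto\varepsilon+G(t)$ with multiplier at most $-1$. Then $0<G'(t')<p$ and $0<-G'(t)<q/(e^{qt}-1)$, so $e^{qt}<1+\gamma$. Since $\varepsilon\ge0$, formula (4) gives
$$t'>\log\Bigl(1+\frac1\gamma\Bigr)-\omega,\qquad t>pt'-\omega .$$
Therefore
$$\log(1+\gamma)>qt>\gamma\log\Bigl(1+\frac1\gamma\Bigr)-(1+p)\,q\omega,$$
which contradicts (13). ∎

The left side of (13) equals $\gamma\log(1/\gamma)-(1-\gamma)\log(1+\gamma)$. It is positive for $0<\gamma<1$, because $\log(1/\gamma)>1-\gamma$ and $\log(1+\gamma)<\gamma$. For fixed $\gamma$ and $p\to0$, the right side tends to 0, while $p(2p+q)\to\gamma$.

*Conclusion 3.* The constant 1 in the condition $p(2p+q)\ge1$ cannot be replaced by any smaller number. An explicit counterexample to the unrestricted claim is $p=1/100$, $q=50$. There the left side of (13) exceeds $0.14$ and the right side is below $0.10$.

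## 3. Summary

We have proved the Feigenbaum route to chaos for $x_{n+1}=rx_n^p(1-x_n^q)$ whenever $p\ge1$, or $q\ge1$ and $p(2p+q)\ge1$. There is a single cascade leading to chaos, a single threshold $r_\infty$, and the scaling constant is exactly $\delta$. In particular, for the example $p=1$, $q=2$ of [1], the limit of the ratios is $4.669\ldots$ and not $4.61$. The proof also covers all analytic families $r\varphi$ with $\varphi''<0$ and $S\varphi<0$.

The model fails for some exponents, and the boundary $p(2p+q)=1$ is asymptotically sharp as $q\to\infty$. We have not decided the exponents that satisfy neither (P) nor (13), and we make no claim about monotonicity of the entropy above $r_\infty$.
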